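\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{mainteo}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{ejemplo}[teo]{Example}
\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\diag{\operatorname{diag}}
\newcommand\rank{\operatorname{rank}}
\newcommand\SO{\operatorname{SO}}
\newcommand\SU{\operatorname{SU}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Un{\operatorname{U}}
\newcommand\R{\mathbb R}
\newcommand\g[1]{\mathfrak{#1}}

\title{Homogeneous spaces with non-trivial index of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

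\begin{abstract}
We describe all compact homogeneous Riemannian manifolds with non-trivial index of symmetry in terms of explicit Lie-theoretic data. We do the same for all homogeneous spaces, compact or not, whose leaf of symmetry is semisimple. The metric comes from an invariant bilinear form, doubled along the leaf and deformed by an operator that anticommutes with the transvections. A flat factor of the leaf allows one more deformation, of K\"ahler type. We deduce the optimal bound for the index of a compact space in terms of its co-index $k$, and we find the extremal spaces for $k\ge5$. We also answer two questions of Cidre-D\'iaz, Olmos and Rodr\'iguez-V\'azquez: leaves of symmetry need not be closed, and every simply connected irreducible symmetric space is the leaf of an irreducible homogeneous space.
\end{abstract}

\maketitle

\section{Introduction}

Among the Riemannian homogeneous spaces, the symmetric ones are by far the best understood. They can be recognized by their Killing fields. Call a Killing field $X$ a \emph{transvection} at $p$ if $(\nabla X)_p=0$. Then a homogeneous space is symmetric precisely when the transvections at a point span the tangent space.

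In an arbitrary homogeneous space $M$, the values of the transvections at $p$ form a subspace $\g s_p\subset T_pM$. Olmos, Reggiani and Tamaru \cite{ORT} proved that the \emph{distribution of symmetry} $\g s$ is integrable and that its leaves are totally geodesic symmetric spaces. The rank $i_{\g s}(M)$ of $\g s$ is the \emph{index of symmetry}, and its corank is the \emph{co-index}. The basic problem of the subject is to find the homogeneous spaces for which the index is not zero.

So far this has been done family by family. The index is known for compact naturally reductive spaces \cite{ORT}, K\"ahler flag manifolds \cite{P} and unimodular $3$-dimensional Lie groups \cite{R1}. It is also known for the homogeneous metrics on compact rank one symmetric spaces and on certain fibrations \cite{COR}. The main general results are due to Berndt, Olmos and Reggiani \cite{BOR}. They bounded the dimension of a compact space without symmetric factors in terms of its co-index, and they classified the co-indices $2$ and $3$. Co-index $4$ is studied in \cite{R2}.

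The last section of \cite{ORT} contains a construction of examples. One takes a homogeneous fibration with symmetric fibre and multiplies a normal homogeneous metric by $2$ along the fibres. Cidre-D\'iaz, Olmos and Rodr\'iguez-V\'azquez \cite{COR} studied this construction further and showed that, among canonical variations, the factor $2$ is essentially forced. The purpose of this article is to prove that, up to explicit deformations, the construction produces all the compact examples.

Let $M=G/H$, with $G$ connected and almost effective and $H$ compact, and let $o=eH$. We say that a subspace $\g p\subset\g g$ is \emph{admissible} if it is $\Ad(H)$-invariant, $\g p\cap\g h=0$ and $[\g p,\g p]\subset\g h$. An invariant metric is \emph{adapted} to $\g p$ if every element of $\g p$ is a transvection at $o$. For any homogeneous Riemannian manifold, with $G=I_0(M)$, the space of all transvections at $o$ is admissible. So the problem is to find the metrics adapted to a given $\g p$. We write
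$$\g k=[\g p,\g p],\qquad \g t=\g k\oplus\g p,\qquad \g v=[\g p,\g g],\qquad \g c=\{U\in\g g:[\g p,U]=0\}.$$
The Lie algebra $\g t$ is always reductive, and its centre corresponds to the flat factor of the leaf. Our first result needs no compactness.

\begin{mainteo}\label{main1}
Let $\g p$ be admissible with $\g t$ semisimple, and let $\g i$ be the ideal of $\g g$ generated by $\g p$. Choose
\begin{enumerate}
\item[(a)] an $\Ad(G)$-invariant symmetric bilinear form $Q$ on $\g i$ which is positive definite on $\g p$ and satisfies $Q(\g k,\g p)=0$, and let $\g n$ be the $Q$-orthogonal complement of $\g t$ in $\g v$;
\item[(b)] an $\Ad(H)$-invariant symmetric bilinear form $S$ on $\g n$ such that $Q+S$ is positive definite on $\g n$ and $S([X,U],V)=S(U,[X,V])$ for all $X\in\g p$;
\item[(c)] an $\Ad(H)$-invariant inner product $\gamma$ on $\g c/(\g c\cap\g h)$.
\end{enumerate}
Then the inner product
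$$2Q\oplus(Q+S)\oplus\gamma\qquad\text{on}\qquad T_oM=\g p\oplus\g n\oplus\g c/(\g c\cap\g h)$$
defines a metric adapted to $\g p$. Every adapted metric is obtained in this way, from unique $Q$, $S$ and $\gamma$.
\end{mainteo}

It follows that the factors of compact type of a leaf always come from a compact normal subgroup of the isometry group. For leaves of non-compact type there is no obstruction at all (Corollary \ref{existence}).

Now let $G$ be compact, and allow a flat factor. Fix an $\Ad(G)$-invariant inner product $(\cdot,\cdot)$ on $\g g$, and write an invariant metric as $\langle U\cdot o,V\cdot o\rangle=(PU,V)$. Let $\g g_1,\dots,\g g_r$ be the simple ideals of $\g g$. Denote by $X_i$ and $\g p_i$ the projections of $X$ and $\g p$ to $\g g_i$. A \emph{weight} for $\g p$ is a map $w(X)=\sum_iw_i(X_i)$ on $\g p$, where each $w_i:\g p_i\to\g g_i$ is linear and satisfies the following.
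\begin{itemize}
\item If $\dim\g p_i\ge2$, then $w_i$ is multiplication by a positive number.
\item If $\dim\g p_i=1$, then $X_i$ and $w_i(X_i)$ lie in the same open face of a Weyl chamber. That is, they lie in a common Cartan subalgebra, and each root $\alpha$ vanishes on both or has the same sign on both.
\end{itemize}
A weight determines a positive symmetric operator $W$ on $\g v=\bigoplus_i[\g p_i,\g g_i]$ by $W\circ\ad X=\ad w(X)$, $X\in\g p$. In the first case $W$ is a scalar on $[\g p_i,\g g_i]$. In the second it is $\alpha(w_i(X_i))/\alpha(X_i)$ on the root plane of $\alpha$, a quotient of two K\"ahler metrics of a flag manifold.

\begin{mainteo}\label{main2}
Let $G$ be compact and let $\g p$ be any admissible subspace. The metric defined by $P$ is adapted to $\g p$ if and only if there is a weight $w$ such that, for all $X\in\g p$,
\begin{enumerate}
\item[(i)] $PX-2w(X)$ lies in the centre of $\g g$;
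\item[(ii)] $P$ leaves $\g v$ invariant and $P|_{\g v}-W$ anticommutes with $\ad X$.
\end{enumerate}
\end{mainteo}

Corollary \ref{parameters} puts these metrics in the same three-block form as Theorem \ref{main1} and lists the free parameters.

The main estimate of \cite{BOR} gives $i_{\g s}(M)\le\frac12k(k-1)$, where $k$ is the co-index. The structure theory leads to the optimal estimate.

\begin{mainteo}\label{main3}
Let $M$ be a compact simply connected homogeneous space of co-index $k$, with no symmetric de Rham factor. Then
$$i_{\g s}(M)\le\lfloor k^2/4\rfloor\quad\text{if }k\ne4,\qquad i_{\g s}(M)\le5\quad\text{if }k=4,$$
and the bound is attained for every $k\ge2$. For $k\ge5$, equality holds if and only if $M$ is homothetic to one of the following spaces.
\begin{enumerate}
\item[(i)] The universal cover of $\SO(k+1)/(\SO(a)\times\SO(b))$, with $a=\lfloor k/2\rfloor$ and $b=k-a$. The normal metric is multiplied by $2$, $1+s$ and $1-s$ on the summands $\R^a\otimes\R^b$, $\R^a$ and $\R^b$, where $|s|<1$.
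\item[(ii)] The group $\SU(m+1)$, with $k=2m$. The bi-invariant metric is multiplied by a positive factor $\lambda\ne1$ along the centre of $\g u(m)$.
\end{enumerate}
\end{mainteo}

Two questions are left open in \cite{COR}: whether a leaf of symmetry can fail to be closed, and whether every irreducible symmetric space is a leaf of an irreducible homogeneous space. The classification shows where to look for the answers.

\begin{mainteo}\label{main4}
\begin{enumerate}
\item[(i)] Every simply connected compact simple Lie group of rank at least $2$ has an irreducible left-invariant metric whose leaves of symmetry are not closed.
\item[(ii)] Every simply connected irreducible symmetric space $L$, with $\dim L\ge2$, is the leaf of symmetry of a simply connected irreducible homogeneous space, which is compact if $L$ is.
\end{enumerate}
\end{mainteo}

To prove Theorem \ref{main1} we first split the metric on $\g v$ into a part for which the transvections are skew-symmetric and a part for which they are symmetric. The main step is to show that the first part is invariant under the whole of $\g g$. This uses the Jacobi identity and the Casimir operator of $\g t$. We then extend the form to an ideal, following Kostant's construction for naturally reductive spaces \cite{K}. For Theorem \ref{main2} we add an argument with root systems, which handles the flat factor.

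We do not treat the flat factor when $G$ is not compact. In that case transvections may act nilpotently, as they do in the spaces with nullity of \cite{DOV}. Theorem \ref{main1} still applies to the semisimple part of the leaf.

\section{Preliminaries and basic facts}

We keep the notation of the introduction. For $X,Y\in\g t$ and $U\in\g g$ we abbreviate $[X,U]$ to $XU$ and $[X,[Y,U]]$ to $XYU$.

\subsection{The transvection equation}

An invariant metric on $M$ is the same thing as an $\Ad(H)$-invariant positive semidefinite form $\beta(U,V)=\langle U\cdot o,V\cdot o\rangle$ on $\g g$ with kernel $\g h$. For Killing fields one has (see \cite[Section 3]{ORT})
$$2\langle\nabla_UX,V\rangle=\langle[U,X],V\rangle+\langle[U,V],X\rangle+\langle[X,V],U\rangle.$$
Hence $X\in\g g$ is a transvection at $o$ if and only if
\begin{equation}\label{T}
\beta(X,[U,V])=\beta([X,U],V)-\beta(U,[X,V])\qquad\text{for all }U,V\in\g g.
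\end{equation}
It is enough to check this on a set of elements whose values span $T_oM$. If $G$ is compact and $\beta=(P\cdot,\cdot)$, the equation reads
\begin{equation}\label{TP}
\ad(PX)=P\circ\ad X+\ad X\circ P.
\end{equation}

\begin{nota}\label{tg}
The same formula gives $\langle\nabla_UU,V\rangle_o=\pm\beta([U,V],U)$. So the orbit through $o$ of a subalgebra $\g g'$ is totally geodesic if $\beta([U,V],U)=0$ whenever $U\in\g g'$ and $\beta(V,\g g')=0$. This holds when $G$ is compact and $P\g g'=\g g'$, because then $\beta([U,V],U)=-(V,[U,PU])=0$.
\end{nota}

\subsection{Admissible subspaces}

Let $\g p$ be admissible, and let $\theta$ be the involution of $\g t$ which is $1$ on $\g k$ and $-1$ on $\g p$.

\begin{lema}\label{reductive}
One has $\g t=\g a\oplus\g t_s$, where $\g a\subset\g p$ is the centre and $\g t_s=\g k\oplus\g p_s$ is semisimple, with $\g p_s=[\g k,\g p]$. The subspace $\g p_s$ is admissible. If $\g t$ is semisimple or $G$ is compact, then $\g h=\g k\oplus(\g h\cap\g c)$.
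\end{lema}

\begin{proof}
We argue as in \cite[Section 3]{ORT}, but with the Killing form $B$ of $\g g$, which is negative definite on $\g h$. If $A\in\g k$ commutes with $\g p$, then $B(A,\g k)=B([A,\g p],\g p)=0$, so $A=0$. Thus $\g k=[\g p,\g p]$ acts faithfully on $\g p$, preserving an inner product. Hence $\g t$ is the transvection algebra of a symmetric space, and the decomposition is the usual one \cite[Chapter V]{H}.

An element of $\g h$ acts on $\g t_s$ as a derivation that commutes with $\theta$, hence as an element of $\g k$. If $G$ is compact, then $([\g h,\g a],\g a)=(\g h,[\g a,\g a])=0$, so $\g h$ centralizes $\g a$. This gives the last assertion.
\end{proof}

\begin{nota}\label{ideal}
Suppose that a subalgebra $\g u$ acts completely reducibly on $\g g$. Then $\g g$ is the direct sum of $\g e=[\g u,\g g]=[\g u,\g e]$ and the centralizer of $\g u$. The centralizer normalizes $\g e$, so $\g e+[\g e,\g e]$ is an ideal. In particular, if $\g g$ is simple and $\g u\ne0$, then $\g e$ generates $\g g$.

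If $\g t$ is semisimple or $G$ is compact, we can take $\g u=\g t$. Since $\g p$ generates $\g t$, we get $\g g=\g v\oplus\g c$ and $\g v=[\g p,\g v]$. If $\g t$ is semisimple, then also $\g t\subset\g v$ and $\g i=\g v+[\g v,\g v]$.
\end{nota}

\section{The splitting of the metric}

\begin{prop}\label{split}
Assume that $\g t$ is semisimple or $G$ is compact, and that $\beta$ is adapted to $\g p$. Then $\beta(\g v,\g c)=0$, and there is a unique bilinear form $Q$ on $\g v$ with
\begin{equation}\label{Q}
2Q(XU,V)=\beta(X,[U,V]),\qquad X\in\g p,\ U\in\g g,\ V\in\g v.
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(i)] $Q$ is symmetric and invariant under $\g t$ and $H$.
\item[(ii)] $S=\beta-Q$ satisfies $S(XU,V)=S(U,XV)$ for $X\in\g p$ and $U,V\in\g v$.
\item[(iii)] $\beta(X,\cdot)=2Q(X,\cdot)$ on $\g v$, for $X\in\g p_s$.
\item[(iv)] If $\ad\g t$ preserves an inner product on $\g g$, then $Q$ is positive definite.
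\end{enumerate}
\end{prop}

\begin{proof}
Let $X\in\g p$. Putting $U=X$ in (\ref{T}) gives $\beta(X,XV)=0$ for all $V$. Hence, by (\ref{T}) again,
$$0=\beta(X,[XU,V])+\beta(X,[U,XV])=\beta(XXU,V)-\beta(U,XXV).$$
By polarization, $\ad X\ad Y+\ad Y\ad X$ is $\beta$-symmetric for $X,Y\in\g p$. The operator $\ad[X,Y]$ is $\beta$-skew, since $[X,Y]\in\g h$. Therefore
\begin{equation}\label{adjoint}
\beta(XYU,V)=\beta(U,YXV),\qquad X,Y\in\g p,\ U,V\in\g g.
\end{equation}
The elements $XYU$ span $\g v$, so $\beta(\g v,\g c)=0$.

By (\ref{T}), formula (\ref{Q}) is the same as
\begin{equation}\label{Q2}
2Q(XU,V)=\beta(XU,V)-\beta(U,XV).
\end{equation}
To see that this defines $Q$, suppose that $\sum_jX^jU^j=0$ with $X^j\in\g p$. We may assume that $V=YV'$ with $Y\in\g p$. Then (\ref{adjoint}) gives $\sum_j\beta(U^j,X^jYV')=\sum_j\beta(YX^jU^j,V')=0$, as required.

The expression $2Q(XU,YV)=\beta(XU,YV)-\beta(U,XYV)$ is symmetric in the pairs $(X,U)$ and $(Y,V)$, by (\ref{adjoint}). So $Q$ is symmetric. For $U,V\in\g v$, the right-hand side of (\ref{Q}) is skew in $U,V$. So $Q$ is invariant under $\g p$, and hence under $\g t$. It is $H$-invariant by uniqueness. This proves (i).

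Part (ii) holds because $2S(XU,V)=\beta(XU,V)+\beta(U,XV)$ is symmetric in $U,V$. For (iii), take $U\in\g k$ in (\ref{Q2}) and recall that $\g p_s=[\g p,\g k]$.

For (iv), write $Q=(W\cdot,\cdot)$ with respect to the invariant inner product. An eigenspace of $W$, with eigenvalue $\lambda$, is a $\g t$-submodule of $\g v$. So it contains some $U\ne0$ with $XXU=-\mu^2U$, where $X\in\g p$ and $\mu\neq0$. By (\ref{Q2}),
$$2\lambda(XU,XU)=\beta(XU,XU)+\mu^2\beta(U,U).$$
If the right-hand side were zero, both $U$ and $XU$ would lie in $\g h$. Then $XU\in\g h\cap\g p=0$, which is false. So $\lambda>0$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

\begin{assumption}
In this section $\g t$ is semisimple.
\end{assumption}

Let $\beta$ be adapted to $\g p$, and let $Q$ be as in Proposition \ref{split}. For the moment, extend $Q$ to $\g g$ by $Q(\g c,\g g)=0$. Then (\ref{Q}) holds for every $V\in\g g$, since for $V\in\g c$ both sides vanish by (\ref{T}). Together with Proposition \ref{split}(iii), this gives
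\begin{equation}\label{partial}
Q(X,[U,V])=Q(XU,V),\qquad U,V\in\g g,
\end{equation}
for $X\in\g p$. The elements $X\in\g t$ that satisfy (\ref{partial}) form an ideal of $\g t$, because $Q$ is $\g t$-invariant. So (\ref{partial}) holds for all $X\in\g t$.

\begin{lema}\label{key}
$Q([Z,U],V)+Q(U,[Z,V])=0$ for all $Z\in\g g$ and $U,V\in\g v$.
\end{lema}

\begin{proof}
Let $E_1,E_2\subset\g v$ and $E_3\subset\g g$ be irreducible $\g t$-submodules. For $(U,V,Z)\in E_1\times E_2\times E_3$ put
$$\omega_1=Q(U,[V,Z]),\qquad\omega_2=Q(V,[Z,U]),\qquad\omega_3=Q(Z,[U,V]).$$
We must show that $\omega_1=\omega_2$. For $X\in\g t$, let $X_{(j)}$ be the operator on trilinear forms that applies $\ad X$ to the $j$-th argument. Each $\omega_j$ is annihilated by $X_{(1)}+X_{(2)}+X_{(3)}$. Pairing the Jacobi identity with $X$ and using (\ref{partial}), we get
$$X_{(1)}\omega_1+X_{(2)}\omega_2+X_{(3)}\omega_3=0.$$
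So the invariant forms $\sigma=\omega_1-\omega_3$ and $\tau=\omega_2-\omega_3$ satisfy
\begin{equation}\label{sigmatau}
X_{(1)}\sigma+X_{(2)}\tau=0\qquad\text{for all }X\in\g t.
\end{equation}
Observe that, if $E_j\subset\g v$, a form annihilated by all the $X_{(j)}$ is zero.

If $E_3\subset\g c$, then $X_{(2)}\tau=-X_{(1)}\tau$. So $X_{(1)}(\sigma-\tau)=0$, and $\sigma=\tau$.

Let now $E_3\subset\g v$. Take bases $\{X^b\}$ and $\{Y^b\}$ of $\g t$ which are dual for its Killing form. The Casimir operator $\sum_bX^bY^b$ acts on $E_j$ as a scalar $c_j>0$. The invariance of $\tau$ gives
$$2\sum_bY^b_{(1)}X^b_{(2)}\tau=(c_3-c_1-c_2)\tau.$$
Put $X=X^b$ in (\ref{sigmatau}), apply $Y^b_{(1)}$ and sum over $b$. The result is $2c_1\sigma+(c_3-c_1-c_2)\tau=0$. Thus $\sigma=a\tau$ for some $a\in\R$, and
$$(aX_{(1)}+X_{(2)})\tau=0\qquad\text{for all }X\in\g t.$$
The commutator of two of these operators also annihilates $\tau$. Since $\g t=[\g t,\g t]$, we obtain $(a^2X_{(1)}+X_{(2)})\tau=0$, and therefore $(a^2-a)X_{(1)}\tau=0$.

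If $a\ne0,1$, then $X_{(1)}\tau=0$. If $a=0$, then $X_{(2)}\tau=0$. If $a=1$, then $X_{(3)}\tau=0$. In every case $\tau=0$, and so $\sigma=0$.
\end{proof}

\begin{lema}\label{kostant}
The form $Q|_{\g v}$ has a unique $\Ad(G)$-invariant symmetric extension to $\g i$.
\end{lema}

\begin{proof}
We follow Kostant \cite{K}. Write $[U,V]=[U,V]_0+[U,V]_1$ according to $\g g=\g c\oplus\g v$. Then $\g i=\g i_0\oplus\g v$, where $\g i_0=\g i\cap\g c$ is spanned by the $[U,V]_0$ with $U,V\in\g v$. An invariant extension must satisfy $Q(\g i_0,\g v)=0$ and
\begin{equation}\label{extension}
Q(Y,[U,V]_0)=Q([Y,U],V),\qquad Y\in\g i_0,\ U,V\in\g v.
\end{equation}
So it is unique.

For existence, consider the $4$-linear form $Q([[U,V],U'],V')$ on $\g v$. It is skew in the first pair and, by Lemma \ref{key}, in the second. It satisfies the Bianchi identity, by the Jacobi identity. So it is symmetric in the two pairs. By Lemma \ref{key} it equals
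$$Q([[U,V]_0,U'],V')+Q([U,V]_1,[U',V']_1).$$
Hence the first summand is symmetric in the two pairs. This shows that (\ref{extension}) defines a symmetric form on $\g i_0$. We extend $Q|_{\g v}$ by this form, with $\g i_0\perp\g v$.

An element of $\g c$ acts as a derivation which preserves $\g v$, $\g i_0$ and $Q|_{\g v}$. So it preserves the extension. Invariance under an element of $\g v$ is Lemma \ref{key} on $\g v\times\g v$, is (\ref{extension}) on $\g i_0\times\g v$, and is trivial on $\g i_0\times\g i_0$. Since $G$ is connected, the lemma follows.
\end{proof}

From now on $Q$ denotes this extension. By Proposition \ref{split}(iii), $Q$ is positive definite on $\g p$ and $Q(\g k,\g p)=0$. These two conditions imply that $Q$ is non-degenerate on $\g t$. Indeed, its kernel is an ideal contained in $\g k$, so it commutes with $\g p$ and is zero. Hence $\g v=\g k\oplus\g p\oplus\g n$, and Lemma \ref{reductive} gives the decomposition of $T_oM$ in the statement. By Proposition \ref{split}, this decomposition is orthogonal and the metric has the stated form.

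Conversely, let $Q$, $S$ and $\gamma$ be as in the theorem. Extend $S$ to $\g v$ by
$$S=Q\ \text{ on }\g p,\qquad S=-Q\ \text{ on }\g k,\qquad S(\g k,\g p)=S(\g t,\g n)=0.$$
Then $\beta=Q+S$ on $\g v$. The invariance of $Q$ shows that $S(XU,V)=S(U,XV)$ holds on all of $\g v$, for $X\in\g p$. Moreover, $\beta(X,\cdot)=2Q(X,\cdot)$ on $\g i$. So, for $U,V\in\g v$,
$$\beta(XU,V)-\beta(U,XV)=2Q(XU,V)=2Q(X,[U,V])=\beta(X,[U,V]).$$
If $V\in\g c$, the right-hand side of (\ref{T}) vanishes. The left-hand side vanishes for $U\in\g c$, and for $U\in\g v$ it equals $2Q([V,X],U)=0$. Thus the metric is adapted.

The computation also shows that $Q$ satisfies (\ref{Q}). So $Q$, and with it $S$ and $\gamma$, are determined by the metric. This proves Theorem \ref{main1}.

\begin{cor}\label{existence}
Let $\g p$ be admissible with $\g t$ semisimple.
\begin{enumerate}
\item[(i)] If $(\g t,\g k)$ is of non-compact type, adapted metrics always exist.
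\item[(ii)] If $(\g t,\g k)$ is of compact type, they exist if and only if $\g i$ is compact semisimple and has an invariant inner product with $\g k\perp\g p$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Weyl's unitary trick, $\g g$ has an inner product for which $\ad\g p$ consists of symmetric operators. Averaging, we may assume that it is $\Ad(H)$-invariant. Take for $S$ a large multiple of it, and for $Q$ the Killing form of $\g g$.

(ii) The condition is sufficient, with $S=0$. Assume that an adapted metric exists. By Proposition \ref{split}(iv), $Q$ is positive definite on $\g v$.

Suppose that the radical of $\g g$ is not contained in $\g c$. Let $\g r$ be the last term of its derived series which is not contained in $\g c$. For $U\in\g r$ and $X\in\g p$ we have $[U,XU]\in\g c$, so $Q(XU,XU)=0$ by (\ref{partial}). Then $\g r\subset\g c$, a contradiction. So $\g p$, and hence $\g i$, centralizes the radical. Since $\g i$ is generated by $\g v=[\g t,\g v]$, it is perfect. Therefore $\g i$ is semisimple.

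Let $\g j$ be a simple ideal of $\g i$, and let $\g t'\ne0$ be the projection of $\g t$ to $\g j$. Choose a Cartan decomposition $\g j=\g u\oplus\g m$ with $\g t'\subset\g u$. If $\g m\ne0$, then $\g m$ generates $\g j$, so $[\g t',\g m]\ne0$. The form $Q$ is positive on both $\g t'$ and $[\g t',\g m]$. This is impossible for a multiple of the Killing form. It is also impossible if $\g j$ is complex, because then $Q(iU,iU)=-Q(U,U)$ and $i\g t'\subset[\g t',\g m]$. So $\g j$ is compact, and $Q|_{\g j}$ is positive definite.
\end{proof}

\section{The compact case}

In this section $G$ is compact. We begin with the proof of Theorem \ref{main2}.

Suppose that (i) and (ii) hold. Then $P$ also preserves $\g c=\g v^\perp$, and $W$ commutes with $\ad\g p$. So, for $X\in\g p$,
$$P\circ\ad X+\ad X\circ P=2W\circ\ad X=2\ad w(X)=\ad(PX),$$
which is (\ref{TP}).

Conversely, let the metric be adapted. By Proposition \ref{split}, $P$ preserves $\g v$ and $\g c$, and $Q=(W\cdot,\cdot)$ for a positive symmetric operator $W$. This operator commutes with $\ad\g t$, and $P|_{\g v}-W$ anticommutes with $\ad\g p$. Let $w(X)$ be the component of $\frac12PX$ in $[\g g,\g g]$. Then (\ref{TP}) becomes
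\begin{equation}\label{W}
\ad w(X)=W\circ\ad X,\qquad X\in\g p.
\end{equation}
It follows that $W$ preserves each $[\g p_i,\g g_i]$. It also follows that the $i$-th component of $w(X)$ is a linear function $w_i(X_i)$ of $X_i$. We have to prove that $w$ is a weight. Fix $i$ with $\g p_i\ne0$.

\medbreak
\emph{Assume first that $[\g p_i,\g p_i]\ne0$.} Then $\g g_i$ lies in the ideal generated by $\g p_s$. Apply Theorem \ref{main1} to $\g p_s$. The resulting invariant form restricts to $\lambda(\cdot,\cdot)$ on $\g g_i$, for some $\lambda$. For $X\in\g p_s$ and $U,V\in\g g_i$ we get
$$2(WXU,V)=\beta(X,[U,V])=2\lambda(XU,V).$$
So $W=\lambda$ on $[\g t_s,\g g_i]$, and $\lambda>0$. This subspace is $\g t$-invariant. By (\ref{W}), it is centralized by $w_i(X_i)-\lambda X_i$, for every $X\in\g p$. Since it generates $\g g_i$ (Remark \ref{ideal}), we conclude that $w_i=\lambda$.

\medbreak
\emph{Assume now that $\g p_i$ is abelian.} By (\ref{W}), $\g p_i+w_i(\g p_i)$ is abelian too. Choose a Cartan subalgebra of $\g g_i$ that contains it, and regard the roots as real linear forms. Write $\bar\alpha$ for the restriction of the root $\alpha$ to $\g p_i$, and let $R'=\{\alpha:\bar\alpha\ne0\}$. By (\ref{W}), $\alpha\circ w_i=0$ for $\alpha\notin R'$. For $\alpha\in R'$, the operator $W$ acts on the root plane of $\alpha$ as a scalar $\lambda_\alpha>0$, and
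$$\alpha\circ w_i=\lambda_\alpha\bar\alpha.$$
If $\dim\g p_i=1$, this is the required condition. Let $\dim\g p_i\ge2$. We must show that $\lambda_\alpha$ does not depend on $\alpha$.

Suppose that $\alpha,\delta\in R'$ are not orthogonal and $\lambda_\alpha\ne\lambda_\delta$. Changing the sign of $\delta$ if necessary, $\varepsilon=-\alpha-\delta$ is a root. If $\bar\varepsilon=0$, then $(\lambda_\alpha-\lambda_\delta)\bar\alpha=0$, which is false. So $\varepsilon\in R'$, and
$$(\lambda_\alpha-\lambda_\varepsilon)\bar\alpha+(\lambda_\delta-\lambda_\varepsilon)\bar\delta=0.$$
Hence $\lambda_\alpha,\lambda_\delta,\lambda_\varepsilon$ are pairwise distinct and $\bar\alpha,\bar\delta,\bar\varepsilon$ are proportional. In particular, two non-orthogonal roots of $R'$ with non-proportional restrictions have the same $\lambda$.

As $\dim\g p_i\ge2$, there is $0\ne X\in\g p_i$ on which $\alpha$, $\delta$ and $\varepsilon$ vanish. The roots that do not vanish on $X$ span the dual of the Cartan subalgebra, since $[X,\g g_i]$ generates $\g g_i$. So one of them, say $\eta$, is not orthogonal to $\alpha$. Since $\alpha+\delta+\varepsilon=0$, it is also not orthogonal to $\delta$ or to $\varepsilon$. But $\bar\eta$ is not proportional to $\bar\alpha$. Hence $\lambda_\alpha=\lambda_\eta\in\{\lambda_\delta,\lambda_\varepsilon\}$, a contradiction.

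Thus the sets $R_\lambda=\{\alpha\in R':\lambda_\alpha=\lambda\}$ are mutually orthogonal. The reflection in a root outside $R'$ fixes $\g p_i+w_i(\g p_i)$ pointwise, so it preserves each $R_\lambda$. Therefore the span of $R_\lambda$ is invariant under the whole Weyl group. Since the Weyl group acts irreducibly, only one $R_\lambda$ is non-empty. This proves Theorem \ref{main2}.

\begin{cor}\label{parameters}
Let $G$ be compact and let $\g p=\g a\oplus\g p_s$ be admissible. The adapted metrics are exactly the inner products
$$2Q\oplus(Q+S)\oplus\gamma\qquad\text{on}\qquad T_oM=\g p_s\oplus\g n\oplus\g c/(\g c\cap\g h)$$
given by the following data:
\begin{enumerate}
\item[(a)] an $\Ad(H)$-equivariant weight $w$ such that $Q=(W\cdot,\cdot)$ satisfies $Q(\g k,\g p_s)=0$, with $\g n$ the $Q$-orthogonal complement of $\g t_s$ in $\g v$;
\item[(b)] a form $S$ on $\g n$ as in Theorem \ref{main1}(b);
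\item[(c)] an $\Ad(H)$-invariant inner product $\gamma$ with $\gamma(X,U)=2(w(X),U)$ for $X\in\g a$ and $U\in\g c\cap[\g g,\g g]$.
\end{enumerate}
If $G$ is semisimple, $\gamma$ exists if and only if $w(\g a)\perp\g h$. It is then determined by its restriction to $(\g c\cap w(\g a)^\perp)/(\g c\cap\g h)$, which is an arbitrary invariant inner product.
\end{cor}

\begin{proof}
The weight is determined by $P$, so it is equivariant. For $X\in\g p_s$ one has $w(X)=WX\in\g v$, and for $X\in\g a$ one has $w(X)\in\g c$. So condition (i) of Theorem \ref{main2} says that $\beta(X,\cdot)=2Q(X,\cdot)$ on $\g v$ for $X\in\g p_s$, and that (c) holds. Condition (ii) is then automatic on $\g t_s$, as in the proof of Theorem \ref{main1}, and on $\g n$ it is (b). If $G$ is semisimple, the form $(w(X),X')$ is symmetric and positive definite on $\g a$. This gives the last assertions.
\end{proof}

For instance, if $G$ is compact and simple and $\dim\g p\ge2$, adapted metrics exist if and only if $\g p$ is orthogonal to $\g h$ for the Killing form.

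\section{Proof of Theorem \ref{main3}}

\begin{assumption}
In this section $M$ is compact and simply connected, has no symmetric de Rham factor, and has co-index $k$ and positive index. We take $G=I_0(M)$, so that $H$ is connected, and $\g p$ is the space of all transvections at $o$.
\end{assumption}

Write $\g h+\g p=\g t\oplus\g h_0$, where $\g h_0=\g h\cap\g c$. Let $\nu$ be the orthogonal complement of this subalgebra for $(\cdot,\cdot)$, and let $\rho$ be the representation of the subalgebra on $\nu$. Then $\dim\nu=k$. An ideal of $\g h+\g p$ that lies in $\ker\rho$ is an ideal of $\g g$. In particular, $\rho$ is injective on $\g h_0$.

\begin{lema}\label{nosplit}
\begin{enumerate}
\item[(i)] $\rho$ is injective on $\g p$.
\item[(ii)] Let $\g f\ne0$ be a semisimple ideal of $\g t$ with $\g f\cap\theta\g f=0$ and $\rho(\theta\g f)=0$. Put $E=[\g f,\nu]$. Let $\g j$ be the ideal of $\g g$ generated by $\g f$, and let $\g j_0$ be the centralizer of $\g f$ in $\g j$, so that $\g j=\g f\oplus E\oplus\g j_0$. Then $\beta(\g f\oplus E,\g j_0)=0$, and on $\g f\oplus E$ the form $\beta$ agrees with an invariant form of $\g j$. Moreover,
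$$1\le\dim\g j_0\le\dim(\Lambda^2E^*)^{\g f}.$$
\end{enumerate}
\end{lema}

\begin{proof}
(i) The subspace $\g p'=\g p\cap\ker\rho$ is $\Ad(H)$-invariant. It commutes with its orthogonal complement $\g p''$ in $\g p$, because $([\g p',\g p''],\g h)=(\g p'',[\g p',\g h])=0$. So $\g p'+[\g p',\g p']$ is an ideal of $\g h+\g p$, and hence of $\g g$. Its orbits define an invariant distribution, spanned near $o$ by fields that are parallel at $o$. As in \cite[Section 4]{ORT}, this distribution is parallel. It gives a symmetric factor unless $\g p'=0$.

(ii) The algebra $\theta\g f$ is an ideal of $\g g$, and it commutes with $\g j$. Apply Theorem \ref{main1} to $\g p\cap(\g f\oplus\theta\g f)$, and let $Q,S,\g n$ be the resulting data. Let $\g c'\supset\g j_0$ be the centralizer of $\g f\oplus\theta\g f$. It is $\beta$-orthogonal to $\g f\oplus\theta\g f\oplus E$. Since $Q(\g j,\theta\g f)=0$, we have $\g f\oplus\g n=\g f\oplus E$.

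For $U\in\g f$, the elements $U+\theta U\in\g k$ and $U-\theta U\in\g p$ act on $\g n$ in the same way. The first is $S$-skew and the second is $S$-symmetric. So $S=0$ on $\g n=[\g f,\g n]$. From $Q(\g k,\g p)=0$ we get $Q(\theta U,\theta U)=Q(U,U)$, and therefore
$$\beta(U,U)=2Q\bigl(\tfrac12(U-\theta U),\tfrac12(U-\theta U)\bigr)=Q(U,U).$$
Also $\beta(\g f,\g n)=0$. Hence $\beta=Q$ on $\g f\oplus E$.

By Remark \ref{ideal}, $\g j_0$ is the projection of $[E,E]$ to the centralizer of $\g f$. This gives the upper bound. Suppose that $\g j_0=0$. Then $\g g=(\g j\oplus\theta\g f)\oplus\g c'$ is a sum of ideals, and both $\g h$ and $\beta$ split accordingly. So $M$ is a Riemannian product. One factor is the group of $\g j$ with the bi-invariant metric $Q$, contrary to our assumption.
\end{proof}

We also need the following standard fact.

\begin{lema}\label{large}
Let $\g u\subset\g{so}(d)$, $d\ge2$, act irreducibly, with $4\dim\g u\ge d^2-1$. Then $\g u$ is one of $\g{so}(d)$, $\g u(d/2)$, $\g g_2\subset\g{so}(7)$ and $\g{spin}(7)\subset\g{so}(8)$.
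\end{lema}

\begin{proof}
If the action is not absolutely irreducible, then $\g u\subset\g u(d/2)$, and equality holds by dimension. Otherwise $\g u$ is semisimple. Assume that $\g u\ne\g{so}(d)$.

If $\g u$ is not simple, the complexified representation is a tensor product of two orthogonal or two symplectic ones. Their dimensions satisfy $ab=d$ and $(a,b)\ne(2,2)$. Then $4\dim\g u\le2a(a+1)+2b(b+1)<d^2-1$.

If $\g u$ is simple, we use the tables of representations of low dimension. They give $d\ge2m-2$ for $\g{so}(m)$, except for $\g{spin}(7)$. They give $d\ge2m$ for $\g{su}(m)$, $m\neq2,4$, and $d\ge4m$ for $\g{sp}(m)$, $m\ge3$. For the exceptional algebras they give $d\ge14,26,78,133,248$, except for $\g g_2\subset\g{so}(7)$. In each case $4\dim\g u<d^2-1$.
\end{proof}

\subsection{The inequality}

Decompose $\nu=\nu_1\oplus\dots\oplus\nu_l$ into irreducible $\g t$-modules, of dimensions $d=d_1\ge\dots\ge d_l\ge1$. Let $\rho_1$ be the representation on $\nu_1$, and put $\g u=\rho_1(\g t)$ and $e=\dim\rho_1(\g p)$. By Lemma \ref{nosplit}(i), $\dim\g p\le e+\sum_{j\ge2}\frac12d_j(d_j-1)$. Hence
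\begin{equation}\label{defect}
\frac{k^2}4-\dim\g p\ \ge\ \frac{d^2}4-e+\sum_{j\ge2}\sigma_j,\qquad\sigma_j=\frac{d_j(2d-d_j+2)}4\ge\frac{2d+1}4.
\end{equation}
If $e\le d^2/4$, the right-hand side is non-negative, and it exceeds $\frac14$ when $l>1$.

Suppose that $e>d^2/4$. By Lemma \ref{large}, $\g u$ is $\g{so}(d)$ with $d\ge3$, or $\g g_2$, or $\g{spin}(7)$. Let $\g f$ be the ideal of $\g t$ complementary to $\ker\rho_1$.

Assume that $\g u$ is simple. If $\theta\g f=\g f$, then $e\le\frac12(\dim\g f+\rank\g f)\le d^2/4$. So $\g f\cap\theta\g f=0$. Assume instead that $\g u=\g{so}(4)$. If $\theta$ interchanges the two simple ideals of $\g f$, then $e=3$. Otherwise each of them contributes $2$ to $e$ if it is $\theta$-stable, and $3$ if it is not. So two cases remain.

\emph{Case 1: $\g f\cap\theta\g f=0$.} Here $\rho_1(\theta\g f)=0$, and $\nu_1$ carries no non-zero $\g f$-invariant $2$-form. By Lemma \ref{nosplit}(ii), $\g f\oplus\theta\g f$ must act non-trivially on some $\nu_j$ with $j\ge2$. Every non-trivial real representation of $\g u$ has dimension at least $d-1$. So $\sigma_j\ge\frac14(d-1)(d+3)$. Since $e-d^2/4\le\frac14d(d-2)$, the right-hand side of (\ref{defect}) is at least $\frac14(4d-3)>\frac14$.

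\emph{Case 2: $d=4$ and $e=5$.} If $l>1$, the right-hand side of (\ref{defect}) is at least $\frac54$. If $l=1$, then $k=4$ and $\dim\g p=5$.

This proves the inequalities of Theorem \ref{main3}.

\subsection{The case of equality}

Let $k\ge5$ and $\dim\g p=\lfloor k^2/4\rfloor$. The left-hand side of (\ref{defect}) is at most $\frac14$. By the discussion above, $\nu$ is irreducible. Moreover, $\g u$ satisfies the hypothesis of Lemma \ref{large}.

Suppose that $\g u$ is simple, and let $\g f$ be as before. Then $\theta\g f=\g f$, since otherwise $\dim\g p=\dim\g u>k^2/4$. For $\g g_2$ and $\g{spin}(7)$ this gives $\dim\g p\le8$ and $\dim\g p\le12$, which is too small. So $\g u=\g{so}(k)$, and $\theta$ is the involution with fixed algebra $\g{so}(a)\oplus\g{so}(b)$, $a=\lfloor k/2\rfloor$.

By Lemma \ref{nosplit}(i), $\g p\subset\g f$, so $\g t=\g f$. Also $\g h_0=0$, because $\rho(\g h_0)$ commutes with $\g{so}(k)$. Thus $\g g=\g{so}(k)\oplus\R^k$ is the compact algebra $\g{so}(k+1)$. In Theorem \ref{main1}, $Q$ is a multiple of the Killing form and $\g n=\nu$. Both the operator of $S$ and $D=\diag(I_a,-I_b)$ anticommute with $\rho(\g p)$. So their product commutes with $\g{so}(k)$, and $S=sD$. Positivity means $|s|<1$. This is the space (i).

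Suppose now that $\g u=\g u(m)$, with $k=2m$ and $m\ge3$. Then $\rho(\g p)=\g u(m)$. This forces $\g t=\g f\oplus\theta\g f\oplus\g a$, with $\g f\simeq\g{su}(m)$, $\rho(\theta\g f)=0$ and $\dim\g a=1$. By Lemma \ref{nosplit}(ii), $\g j=\g f\oplus\nu\oplus\g j_0$, where $\g j_0\subset\g a\oplus\g h_0$ is a line. Since $\g j$ is semisimple, $\g j_0$ acts non-trivially on $\nu$, by multiples of the complex structure. So $(\g j,\g f\oplus\g j_0)$ is the symmetric pair $(\g{su}(m+1),\g u(m))$.

We have $\dim\g h_0\le1$, since $\rho(\g h_0)$ commutes with $\g{su}(m)$. So $\g j\oplus\theta\g f$ has codimension at most one in $\g g$, and it equals $[\g g,\g g]$. This ideal is transitive on $M$, because $M$ is compact and simply connected. As $\theta\g f\cdot o=\g f\cdot o$, the ideal $\g j$ is transitive as well. Since $\dim\g j=m^2+2m=\dim M$, the manifold $M$ is $\SU(m+1)$ with a left-invariant metric. By Lemma \ref{nosplit}(ii), this is the space (ii), and $\lambda\ne1$ because $M$ is not symmetric.

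It remains to check that these spaces attain the bound, and that the bound is attained for $k\le4$. This is done in Examples \ref{flags}, \ref{unitary} and \ref{nine}.

\section{Examples with prescribed leaf of symmetry}

For special values of the parameters, the distribution of symmetry of an adapted metric can be larger than $\g p$. The next lemma lets us rule this out.

\begin{lema}\label{exact}
Let $M=G/H$ be simply connected, with a metric adapted to $\g p$, and let $\nu=\g g/(\g h+\g p)$.
\begin{enumerate}
\item[(i)] $\g s_o/(\g p\cdot o)$ is a $\g t$-submodule of $\nu$.
\item[(ii)] Assume that $\g s_o=\g p\cdot o$. If $\g p$ acts faithfully on $\nu$, then $M$ has no symmetric de Rham factor. If the leaf is irreducible and $\nu^{\g t}=0$, then $M$ is irreducible.
\end{enumerate}
\end{lema}

\begin{proof}
The set $\{U\in\g g:U\cdot o\in\g s_o\}$ is a subalgebra, since $\g s$ is invariant and integrable. This gives (i).

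For (ii), let $M=M_1\times M_2$, where each $M_i$ is a product of de Rham factors. Then $\g p$ is the sum of the spaces of transvections of $M_1$ and of $M_2$, and $\nu=\nu_1\oplus\nu_2$ accordingly. The transvections of $M_1$ act trivially on $\nu_2$. If $M_1$ is symmetric, then $\nu_1=0$, so they act trivially on $\nu$. If the leaf is irreducible, we may assume that it lies in $M_1$, and then $T_oM_2=\nu_2\subset\nu^{\g t}$.
\end{proof}

We will use that totally geodesic submanifolds of symmetric spaces are locally symmetric, and that a left-invariant metric on $\SU(2)$ is locally symmetric only if it is bi-invariant. We will also use the theorem of Ochiai and Takahashi \cite{OT}: for a left-invariant metric on a compact connected simple Lie group, every isometry in the identity component is a product of a left and a right translation. So the full isotropy algebra of the metric $(P\cdot,\cdot)$ consists of the $\ad Z$ that commute with $P$.

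\subsection{The extremal spaces}

\begin{ejemplo}[Real flag manifolds]\label{flags}
Let $k=a+b$ with $a,b\ge1$, and write
$$\g{so}(k+1)=\g h\oplus\g p\oplus\R^a\oplus\R^b,\qquad\g h=\g{so}(a)\oplus\g{so}(b),\quad\g p=\R^a\otimes\R^b.$$
Let $P$ be $0$, $2$, $1+s$ and $1-s$ on the four summands, with $|s|<1$. Then $P-1$ anticommutes with $\ad\g p$, so the metric is adapted to $\g p$.

Take one coordinate of $\R^a$, one of $\R^b$ and the last coordinate of $\R^{k+1}$. The corresponding $\g{so}(3)$ is $P$-invariant, with eigenvalues $2$, $1+s$ and $1-s$. By Remark \ref{tg}, the space is not locally symmetric. The module $\nu=\R^k$ is irreducible. By Lemma \ref{exact}, the simply connected space has index $ab$, co-index $k$ and no symmetric factor.

For $k=2,3$ these metrics appear in \cite{BOR}. For $a=1$ see also \cite{ORT,COR}.
\end{ejemplo}

\begin{ejemplo}[Special unitary groups]\label{unitary}
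Let $M=\SU(m+1)$. Let $P$ be $\lambda\ne1$ on the centre of $\g u(m)$ and $1$ on its orthogonal complement. By \cite{OT}, the isometry algebra is $\g{su}(m+1)\oplus\g u(m)$. It is not semisimple, so $M$ is not symmetric.

For $U\in\g u(m)$ consider the Killing field $(\frac12PU,\frac12PU-U)$, whose value at the identity is $U$. On a pair $A_1,A_2\in\g{su}(m+1)$, both sides of (\ref{T}) equal $([PU,A_1],A_2)$. So this field is a transvection. By Lemma \ref{exact}, $M$ has index $m^2$, co-index $2m$ and no symmetric factor. These metrics are naturally reductive, and the result agrees with \cite{ORT}.
\end{ejemplo}

\begin{ejemplo}[Index $5$ and co-index $4$]\label{nine}
Write $\g{sp}(2)=\g{sp}(1)_1\oplus\g{sp}(1)_2\oplus\mathbb H$, and let $M=\Sp(2)/\Un(1)$, where $\Un(1)=\{\diag(1,e^{it})\}$. Let $P$ be $1$ on $\g{sp}(1)_1\oplus\mathbb H$ and $2$ on the orthogonal complement of $\g u(1)$ in $\g{sp}(1)_2$.

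The elements of this complement satisfy (\ref{TP}). The group $\Sp(1)_1$ acts isometrically on the right, and the computation of Example \ref{unitary} shows that $(\frac12U,-\frac12U)$ is a transvection for $U\in\g{sp}(1)_1$. So $\g s$ contains the tangent spaces of the fibres $S^3\times S^2$ of $M\to S^4$.

The matrices with entries in $\R+\R j$ form a $P$-invariant subalgebra $\g u(2)$, whose orbit is totally geodesic. On this copy of $\Un(2)$, the left-invariant field $\diag(2j,j)$ is Killing and normal to $\SU(2)$. So $\SU(2)$ is totally geodesic as well. Its metric has eigenvalues $\frac32,1,1$, and hence $M$ is not symmetric. By Lemma \ref{exact}, $M$ has index $5$, co-index $4$ and no symmetric factor.
\end{ejemplo}

This completes the proof of Theorem \ref{main3}.

\begin{nota}
Example \ref{nine} descends to $\SO(5)/\SO(2)$, a space which is excluded in \cite[Theorem 3.1]{R2}. The argument there uses that, if one simple factor of the isometry algebra of $S^3$ is tangent to all the leaves, then so is the other. In our example this holds only for the factor that acts on the right.
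\end{nota}

\subsection{Proof of Theorem \ref{main4}}

\begin{ejemplo}[Non-closed leaves]
Let $G$ be compact, simple and simply connected, of rank at least $2$. Let $\g b$ be a Cartan subalgebra, and let $X\in\g b$ be a regular element such that $\exp(\R X)$ is not closed. Define $P$ to be $2$ on $\R X$ and $3$ on $\g b\cap X^\perp$. On the root plane of each positive root $\alpha$, let $P$ be symmetric with eigenvalues $1\pm s_\alpha$, where the numbers $s_\alpha\in(0,1)$ are distinct.

If $\ad Z$ commutes with $P$, it preserves the eigenlines of $P$ in the root planes. Being skew, it annihilates them. These lines generate $\g g$, so $Z=0$. By \cite{OT}, the connected isometry group is $G$. It is simple, so the metric is irreducible.

A traceless symmetric operator of a plane anticommutes with the infinitesimal rotations. So $P\circ\ad Y+\ad Y\circ P=2\ad Y$ for all $Y\in\g b$. By (\ref{TP}), such a $Y$ is a transvection if and only if $PY=2Y$, that is, $Y\in\R X$. Since the isotropy is trivial, the transvections at the identity commute with each other. As $X$ is regular, they all lie in $\g b$. Therefore the leaf of symmetry is $\exp(\R X)$, which is not closed.
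\end{ejemplo}

\begin{ejemplo}[Leaves of compact type]
Let $L=T/K$ be simply connected, irreducible and of compact type, with $T$ simply connected and Cartan decomposition $\g t=\g k\oplus\g p$. Let $M=(T\times T)/\Delta K$. Apply Theorem \ref{main1} to $\Delta\g p$, taking for $Q$ the negative of the Killing form, and $S=0$. Thus $P$ is $2$ on $\Delta\g p$ and $1$ on $\g n=\{(U,-U):U\in\g t\}$.

The automorphism $\theta\times\theta$ induces an isometry that fixes $o$. By Lemma \ref{exact}(i), $\g s_o/(\Delta\g p\cdot o)$ is then a $\theta$-stable ideal of $\nu\simeq\g t$. So it is $0$ or $\g t$.

A restricted root provides $X,Y\in\g p$ and $A\in\g k$ which form a standard basis of an $\g{su}(2)$. The elements $(X,X)$, $(Y,-Y)$ and $(A,-A)$ span a $P$-invariant $\g{su}(2)$, with eigenvalues $2,1,1$. By Remark \ref{tg}, $M$ is not symmetric. Hence the leaf of symmetry is $\Delta T/\Delta K$, which is $L$ after rescaling. By Lemma \ref{exact}(ii), $M$ is irreducible.
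\end{ejemplo}

\begin{ejemplo}[Leaves of non-compact type]
Let $L=T/K$ be irreducible and of non-compact type, with $T=I_0(L)$, and let $B$ be the Killing form of $\g t$. Let $\g t'$ be an abelian copy of the adjoint module, and let $M=(T\ltimes\g t')/K$. Apply Theorem \ref{main1} to $\g p$, taking for $Q$ the pull-back of $B$, and $S=-B(\theta\cdot,\cdot)$ on $\g n=\g t'$. The module $\nu\simeq\g t$ is irreducible. By Lemma \ref{exact}, it is enough to show that $M$ is not symmetric.

Let $E$ be a restricted root vector, and put $X=[E,\theta E]\in\g p$. Let $\g e\subset\g t'$ be the span of the copies of $E$ and $\theta E$. We apply Remark \ref{tg} to $\g g'=\R X\ltimes\g e$. The condition holds for $V\in\g t'$ orthogonal to $\g e$, because $\ad X$ is symmetric and preserves $\g e$. It holds for $V\in\g p$ orthogonal to $X$, because $S([V,U],U)=-B(V,[U,\theta U])$ and $[U,\theta U]\in\R X$ for $U\in\g e$.

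So the orbit of $\g g'$ is totally geodesic. It is the $3$-dimensional geometry $\mathrm{Sol}$, which is not locally symmetric. Hence $M$ is irreducible, and its leaf of symmetry is $L$ after rescaling.
\end{ejemplo}

The last three examples prove Theorem \ref{main4}.

\end{document}
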